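\documentclass[3p, numbers]{elsarticle}
\usepackage{amssymb,amsthm,mathtools,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{problem}{Question}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\newcommand{\e}{\mathrm{e}}
\newcommand{\sst}{\subseteq}
\newcommand{\ksg}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\All}{\mathsf{L}}
\newcommand{\NV}{\mathsf{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
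\newcommand{\R}{\mathbb{R}}
\newcommand{\Pa}{\mathbb{P}}
\newcommand{\Pord}[2]{\mathscr{P}_{#2}(#1)}
\newcommand{\Rord}[2]{\mathscr{R}_{#2}(#1)}
\newcommand{\Free}[2]{F_{#2}(#1)}
\newcommand{\lex}{\mathbin{\vec{\times}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Wr}{Wr}

\begin{document}
\begin{frontmatter}
\title{Right pre-orders on groups, and free lattice-groups in arbitrary varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colacito and Marra identified the spectrum of the lattice-ordered group freely generated by a partially ordered group, in any variety, with a space of right pre-orders. We recover from that space the free lattice-group itself, and we give explicit universal axioms for the pre-orders. We then determine the varieties in which the minimal spectrum is always a space of right orders. Exactly two of them are not representable, and in every other non-representable variety one fixed countable group yields a non-compact minimal spectrum. This answers both questions posed by Colacito and Marra.
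\end{abstract}
\end{frontmatter}

\section{Introduction}\label{s:intro}

A total order on a group is a \emph{right order} if it is invariant under multiplication on the right. Such orders are tied to lattice-ordered groups (\emph{$\ell$-groups}) by the theorems of Weinberg~\cite{Weinberg} and Conrad~\cite{Conrad70}, which embed the $\ell$-group freely generated by a group $G$ into a product indexed by the right orders on $G$. For free $G$, McCleary~\cite{McCleary} matched the right orders with the minimal prime subgroups of that $\ell$-group.

The most general result of this kind is due to Colacito and Marra~\cite{CM}. Given a partially ordered group $G$ and a variety $\V$ of $\ell$-groups, they define a space $\Pord{G}{\V}$ of right pre-orders on $G$, and prove it homeomorphic to the prime spectrum of the $\ell$-group $\Free{G}{\V}$ freely generated by $G$ in $\V$. For three varieties (all, representable, and Abelian $\ell$-groups) they show that the minimal primes correspond to right orders, with Sikora's topology~\cite{Sikora}, and hence form a compact space.

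Their theorem leaves three matters open. It describes the spectrum of $\Free{G}{\V}$, but not the elements. It defines membership in $\Pord{G}{\V}$ through an auxiliary $\ell$-group, and Question~1 of~\cite{CM} asks for which $\V$ this is a first-order property of the pre-order. Finally, Question~2 of~\cite{CM} asks for which $\V$ the minimal pre-orders are always right orders; this was undecided even for normal-valued $\ell$-groups~\cite[Remark~6.5]{CM}. Spaces of pre-orders have since been studied in the Conradian case~\cite{Chercoles} and for commutative monoids~\cite{DMS}, but we know of no answer to these questions. We settle all three matters, for all varieties.

The results are stated in Section~\ref{s:main}. In Section~\ref{s:sections} we prove Theorem~\ref{t:sections}, which strengthens the homeomorphism of~\cite{CM}, under the same hypotheses, to an isomorphism between $\Free{G}{\V}$ and an $\ell$-group of sections over $\Pord{G}{\V}$. Its models are Beynon's description of free Abelian $\ell$-groups by piecewise linear functions~\cite{Beynon}, and the sheaf representations of~\cite{Keimel,GGM}. Those rest on ideals, whereas we work with prime subgroups that need not be normal, for which the Chinese remainder theorem fails.

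In Section~\ref{s:axioms} we prove Theorem~\ref{t:axioms}: the pre-orders of every variety form an elementary class, finitely axiomatisable exactly when the variety is finitely based. Sections~\ref{s:lex}--\ref{s:min} answer the second question. By Theorem~\ref{t:min}, the varieties sought are that of all $\ell$-groups, that of normal-valued $\ell$-groups, and the representable varieties closed under lexicographic products of totally ordered groups. The main step is Theorem~\ref{t:compact}, by which compactness of a single minimal spectrum forces a non-representable variety to contain all normal-valued $\ell$-groups. In Section~\ref{s:rep} we show that the representable alternative comprises continuum many varieties, and that compactness alone does not characterise them.

\section{Main constructions and results}\label{s:main}

We set $\N\coloneqq\{0,1,\dots\}$, write $\e$ for the group identity, and let permutations act on the right. For a chain $\Omega$, the $\ell$-group of its order automorphisms is $\Aut\Omega$. An \emph{action} of an $\ell$-group $H$ on $\Omega$ is an $\ell$-homomorphism $H\to\Aut\Omega$. Products of chains are ordered lexicographically, with the first coordinate dominant.

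We use the following standard facts~\cite{Darnel,Glass}. An $\ell$-group generated by a subgroup $S$ consists of the finite joins of finite meets of elements of $S$. Every variety is defined by inequalities
\begin{equation}\label{eq:ineq}
\e\leq\bigvee_{w\in W}w(x_1,\dots,x_n),
\end{equation}
with $W$ a finite nonempty set of group words; finitely many suffice if the variety is finitely based. A proper convex $\ell$-subgroup $\p$ of $H$ is \emph{prime} if the lattice $H/\p$ of right cosets is a chain; equivalently, if $\p$ is not the intersection of two larger convex $\ell$-subgroups. In that case $H$ acts transitively on $H/\p$. Proper point stabilisers of actions are prime. Each prime contains a minimal one, and the primes intersect in $\{\e\}$. They form the space $\Spec H$, with closed sets $\{\p\mid S\sst\p\}$ for $S\sst H$; the minimal primes form the subspace $\Min H$. An $\ell$-group is \emph{representable} if it is a subdirect product of totally ordered groups. This holds if, and only if, its minimal primes are normal, and is also equivalent to the law $(x\wedge y)^2=x^2\wedge y^2$.

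We write $\All$ for the variety of all $\ell$-groups, and $\NV$ for the \emph{normal-valued} variety, defined by $xy\leq y^2x^2$ for $x,y\geq\e$. For an $\ell$-subgroup $K$ of $\Aut\Lambda$ and $p\in\N$, let $\Wr_p K$ be the $\ell$-subgroup of $\Aut(\Z\times\Lambda)$ consisting of the maps
\begin{equation}\label{eq:wreath}
(k,\lambda)\longmapsto(k+s,\lambda f_k),\qquad\text{where } s\in\Z,\ f_k\in K,\ f_{k+p}=f_k\text{ for all }k\in\Z.
\end{equation}
Thus $\Wr_0K$ is the full wreath product; the periodic versions are familiar from Scrimger's work~\cite{Scrimger}. Applying $\Wr_0$ to the trivial group on one point $n$ times gives the iterated wreath product $\Wr^n\Z$, acting on $\Z^n$.

\begin{proposition}\label{p:classical}
\textup{(1)} Every variety other than $\All$ is contained in $\NV$.\quad \textup{(2)} The $\ell$-groups $\Wr^n\Z$, $n\in\N$, generate $\NV$.
\end{proposition}
\begin{proof}
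(1) is due to Holland~\cite{Holland}, and (2) to Glass, Holland, and McCleary~\cite{GHM}.
\end{proof}

A \emph{cone} of a group $G$ is a submonoid $C$ with $C\cup C^{-1}=G$. It is \emph{proper} if $C\neq G$, and \emph{normal} if it is closed under conjugation. We identify $C$ with the right-invariant total pre-order given by $a\preceq_C b$ if, and only if, $ba^{-1}\in C$, and use $\prec_C$ and $\equiv_C$ accordingly. The classes $[a]$ of $\equiv_C$ form a chain $\Omega_C$, on which $G$ acts by $[a]g\coloneqq[ag]$. Let $R_C\colon G\to\Aut\Omega_C$ be this representation, and $H_C$ the $\ell$-subgroup generated by its image. If $C$ is normal, then $\Omega_C$ is a totally ordered quotient group of $G$, isomorphic to $H_C$. We call $C$ a \emph{$\V$-cone} if $H_C\in\V$.

Now let $G$ be partially ordered, with positive cone $G^+$; a group with no specified order is ordered trivially. Following~\cite{CM}, $\Pord{G}{\V}$ is the set of proper $\V$-cones containing $G^+$, with the topology generated by the sets
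\[
\Pa(a)\coloneqq\{\,C\in\Pord{G}{\V}\mid a^{-1}\notin C\,\},\qquad a\in G.
\]
Open sets are closed downwards under inclusion. Let $\eta\colon G\to\Free{G}{\V}$ be the universal order-preserving homomorphism into a member of $\V$. For $C\in\Pord{G}{\V}$, let $h_C\colon\Free{G}{\V}\to H_C$ be the $\ell$-homomorphism with $h_C\circ\eta=R_C$. For $x\in\Free{G}{\V}$, set
\[
\widehat{x}(C)\coloneqq[\e]h_C(x)\in\Omega_C,\qquad\text{and let}\qquad\kappa(C)\coloneqq\{\,x\mid\widehat{x}(C)=[\e]\,\}.
\]

\begin{proposition}[{\cite[Theorem 2.1]{CM}}]\label{p:CM}
The map $\kappa\colon\Pord{G}{\V}\to\Spec\Free{G}{\V}$ is a homeomorphism and an order isomorphism. A cone $C$ is normal if, and only if, $\kappa(C)$ is normal.
\end{proposition}

\begin{definition}[Piecewise constant sections]
An element $s$ of $\prod_{C\in\Pord{G}{\V}}\Omega_C$ is a \emph{piecewise constant section} if there are closed sets $Z_1,\dots,Z_n$ covering $\Pord{G}{\V}$, and $a_1,\dots,a_n\in G$, such that $s(C)=[a_i]$ for all $C\in Z_i$.
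\end{definition}

\begin{theorem}\label{t:sections}
For any partially ordered group $G$ and any variety $\V$, the map $x\mapsto\widehat{x}$ is an isomorphism from $\Free{G}{\V}$ onto the set of piecewise constant sections, equipped with the pointwise lattice operations and the product
\[
(st)(C)=[ab],\qquad\text{where } s(C)=[a]\text{ and }t(a^{-1}Ca)=[b].
\]
\end{theorem}

\begin{theorem}\label{t:axioms}
For any variety $\V$, the structures $(G,\cdot,{}^{-1},\e,\preceq_C)$ with $C$ a $\V$-cone are axiomatised by universal first-order sentences. They are finitely axiomatisable if, and only if, $\V$ is finitely based.
\end{theorem}

To restrict to proper pre-orders, as in~\cite{CM}, one adds the sentence $\exists x\,(\e\prec x)$.

Each $C\in\Pord{G}{\V}$ satisfies $\ker\eta\sst C\cap C^{-1}$. We write $\Rord{G}{\V}$ for the subspace on which equality holds; it consists of the members of $\Pord{G}{\V}$ that are right \emph{orders} on $\eta[G]$.

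\begin{theorem}\label{t:min}
For any variety $\V$, the following are equivalent.
\begin{enumerate}
\item For every partially ordered group $G$, the minimal elements of $\Pord{G}{\V}$ are right orders on $\eta[G]$.
\item For every partially ordered group $G$, $\kappa$ restricts to a homeomorphism $\Rord{G}{\V}\to\Min\Free{G}{\V}$.
\item Either $\V=\All$; or $\V=\NV$; or $\V$ is representable and contains the lexicographic product of any two of its totally ordered members.
\end{enumerate}
\end{theorem}

Proposition~\ref{p:syntax} puts the last alternative in syntactic form. For $p\in\N$, let $K_p\coloneqq\langle u,v\mid u^pv=vu^p\rangle$. Let $\Gamma$ be the restricted direct product of countably infinitely many copies of each $K_p$, $p\in\N$.

\begin{theorem}\label{t:compact}
For any variety $\V$ that is not representable, the following are equivalent.
\begin{enumerate}
\item $\Min\Free{G}{\V}$ is compact for every partially ordered group $G$.
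\item $\Min\Free{\Gamma}{\V}$ is compact.
\item $\V=\All$ or $\V=\NV$.
\end{enumerate}
\end{theorem}

\section{Sections}\label{s:sections}

In $\Aut\R$ the stabilisers of $0$ and $1$ lie in no common prime, yet no element fixes $1$ and sends $0$ to $2$. Compatible values on closed subsets of a spectrum therefore cannot always be interpolated. We show that they can when the closed sets cover the spectrum.

\begin{lemma}\label{l:monotone}
Let $\Lambda$ be a Dedekind complete chain covered by sets $Y_1,\dots,Y_n$, each of which is the set of fixed points of a subgroup of $\Aut\Lambda$. A map $f\colon\Lambda\to\Lambda$ that is strictly increasing on each $Y_i$ is strictly increasing.
\end{lemma}

\begin{proof}
Each $Y_i$ is closed under the suprema, infima, and immediate successors that exist in $\Lambda$. For $\gamma<\delta$ we prove $f(\gamma)<f(\delta)$ by induction on the number of $Y_i$ meeting $(\gamma,\delta]$.

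Some $Y_i$ contains $\gamma$ and meets $(\gamma,\delta]$. This is clear if $\gamma$ has an immediate successor. Otherwise $\gamma$ is the infimum of $(\gamma,\delta]$, and so of one of the finitely many nonempty sets $Y_i\cap(\gamma,\delta]$. For such an $i$, let $\gamma'\coloneqq\sup(Y_i\cap(\gamma,\delta])\in Y_i$. Then $f(\gamma)<f(\gamma')$. Either $\gamma'=\delta$, or the induction hypothesis applies to $(\gamma',\delta]$, which misses $Y_i$.
\end{proof}

\begin{theorem}\label{t:patch}
Let $H$ be any $\ell$-group, and let $Z_1,\dots,Z_n$ be closed sets covering $\Spec H$. Suppose $x_1,\dots,x_n\in H$ satisfy $\p x_i=\p x_j$ for all $\p\in Z_i\cap Z_j$. Then there is exactly one $x\in H$ with $\p x=\p x_i$ for all $i$ and all $\p\in Z_i$.
\end{theorem}

\begin{proof}
Uniqueness holds because the primes intersect in $\{\e\}$. Set $\ksg_i\coloneqq\bigcap Z_i$, so that $Z_i$ consists of the primes containing $\ksg_i$.

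\begin{claim}\label{cl:local}
For all $i,j$ and all $\p\in Z_i$, there is $k\in\ksg_j$ with $\p x_i\leq\p kx_j$.
\end{claim}
\begin{proof}
The chain $H/\p$ has no endpoints, and the action of $H$ extends to its Dedekind completion $\Lambda$. Each $\gamma\in\Lambda$ lies strictly between two points of the single orbit $H/\p$, so its stabiliser $H_\gamma$ is proper, and hence prime. The fixed point set of $\ksg_l$ is $Y_l=\{\gamma\mid H_\gamma\in Z_l\}$. These sets cover $\Lambda$, and $\gamma x_l=\gamma x_m$ for $\gamma\in Y_l\cap Y_m$. So $f(\gamma)\coloneqq\gamma x_l$, for $\gamma\in Y_l$, defines a map on $\Lambda$. It is strictly increasing by Lemma~\ref{l:monotone}.

Write $\alpha\in Y_i$ for the point $\p$ of $H/\p$. If the orbit $\alpha\ksg_j$ is unbounded above, choose $k$ with $\alpha k\geq\alpha x_ix_j^{-1}$. Otherwise its supremum $\beta$ lies in $Y_j$. If $\beta=\alpha$, take $k=\e$. If $\beta>\alpha$, then
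\[
\alpha x_i=f(\alpha)<f(\beta)=\beta x_j=\sup_{k\in\ksg_j}\alpha kx_j,
\]
and again a suitable $k$ exists.
\end{proof}

Fix $i,j$, and put $y_k\coloneqq x_ix_j^{-1}k^{-1}\vee\e$ for $k\in\ksg_j$. Then $y_k\wedge y_{k'}=y_{k\vee k'}$, and a prime $\p$ contains $y_k$ if, and only if, $\p x_i\leq\p kx_j$. Suppose no $y_k$ lies in $\ksg_i$. Choose a convex $\ell$-subgroup $\p\supseteq\ksg_i$ maximal with respect to containing no $y_k$. The intersection of two larger convex $\ell$-subgroups contains some $y_k\wedge y_{k'}$, so $\p$ is prime. This contradicts Claim~\ref{cl:local}. Hence there is $k_{ij}\in\ksg_j$ with $\p x_i\leq\p k_{ij}x_j$ for \emph{all} $\p\in Z_i$.

Set $k_j\coloneqq\bigvee_ik_{ij}\in\ksg_j$ and $x\coloneqq\bigwedge_jk_jx_j$. For $\p\in Z_i$ we have $\p k_jx_j\geq\p x_i$ for every $j$, with equality when $j=i$. Thus $\p x=\p x_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sections}]
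The map $x\mapsto\widehat{x}$ preserves meets and joins, and $\widehat{x}(C)=\widehat{y}(C)$ if, and only if, $\kappa(C)x=\kappa(C)y$. Each $x$ is a lattice polynomial in some $\eta(a_1),\dots,\eta(a_n)$, so $\widehat{x}(C)$ is always one of the $[a_i]$. The sets $\{C\mid x\eta(a_i)^{-1}\in\kappa(C)\}$ are closed by Proposition~\ref{p:CM}, so $\widehat{x}$ is piecewise constant. Conversely, Proposition~\ref{p:CM} and Theorem~\ref{t:patch}, applied with $x_i=\eta(a_i)$, show that each piecewise constant section equals $\widehat{x}$ for exactly one $x$.

For $a\in G$, the map $[g]\mapsto[ag]$ is an order isomorphism $\Omega_{a^{-1}Ca}\to\Omega_C$ commuting with the action of $G$. Hence $a^{-1}Ca\in\Pord{G}{\V}$, and the map also commutes with the action of $\Free{G}{\V}$. If $\widehat{x}(C)=[a]$ and $\widehat{y}(a^{-1}Ca)=[b]$, it follows that $\widehat{xy}(C)=[a]h_C(y)=[ab]$.
\end{proof}

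\section{Axiomatisation}\label{s:axioms}

\begin{lemma}\label{l:pullback}
Let $H\in\V$ act on a chain $\Omega$, let $\omega\in\Omega$, and let $f\colon G\to H$ be a group homomorphism. Then $C\coloneqq\{g\in G\mid\omega\leq\omega f(g)\}$ is a $\V$-cone. In particular, preimages of $\V$-cones under group homomorphisms are $\V$-cones.
\end{lemma}

\begin{proof}
The map $[g]\mapsto\omega f(g)$ identifies $\Omega_C$ with the orbit $\omega f[G]$. This orbit is invariant under the $\ell$-subgroup generated by $f[G]$, and restriction maps that $\ell$-subgroup onto $H_C$.
\end{proof}

The next lemma is an instance of the two-point interpolation principle for lattices; cf.\ Baker and Pixley~\cite{BP}.

\begin{lemma}\label{l:interp}
For a cone $C$ of $G$ and $\alpha_1,\dots,\alpha_m,\beta_1,\dots,\beta_m\in\Omega_C$, the following are equivalent.
\begin{enumerate}
\item There is $h\in H_C$ with $\alpha_kh=\beta_k$ for all $k$.
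\item For all $k,l$ there is $g_{kl}\in G$ with $\beta_k\leq\alpha_kg_{kl}$ and $\alpha_lg_{kl}\leq\beta_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) $\Rightarrow$ (2), write $h=\bigvee_i\bigwedge_jR_C(a_{ij})$. Choose $i$ with $\min_j\alpha_ka_{ij}=\beta_k$, then $j$ with $\alpha_la_{ij}$ least, and take $g_{kl}\coloneqq a_{ij}$. For (2) $\Rightarrow$ (1), take $h\coloneqq\bigvee_k\bigwedge_lR_C(g_{kl})$. At $\alpha_r$, the $k$th meet is at most $\alpha_rg_{kr}\leq\beta_r$, and the $r$th meet is at least $\beta_r$.
\end{proof}

We combine this with finite diagrams, in the manner of Holland and McCleary~\cite{HM}. Let $W$ be as in~\eqref{eq:ineq}, with its words reduced. Let $T$ be the set of all their initial segments, including the empty word $1$, and let $E_i$ be the set of pairs $(u,v)\in T^2$ with $v=ux_i$ in the free group. Take variables $t_u$ for $u\in T$, and $g_{\varepsilon\delta}$ for $\varepsilon,\delta$ in a common $E_i$. Define $\varphi_W$ to be the universal closure of
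\[
\neg\Bigg(\bigwedge_{w\in W}t_w\prec t_1\quad\&\quad\bigwedge_{i}\ \bigwedge_{\substack{\varepsilon=(u,v)\in E_i\\ \delta=(u',v')\in E_i}}\big(t_v\preceq t_ug_{\varepsilon\delta}\ \ \&\ \ t_{u'}g_{\varepsilon\delta}\preceq t_{v'}\big)\Bigg),
\]
where $\bigwedge$ denotes conjunction.

\begin{proposition}\label{p:translate}
For any cone $C$ of $G$, the $\ell$-group $H_C$ satisfies~\eqref{eq:ineq} if, and only if, $(G,\preceq_C)$ satisfies $\varphi_W$.
\end{proposition}

\begin{proof}
The inequality fails exactly when there are $h_1,\dots,h_n\in H_C$ and $\omega\in\Omega_C$ with $\omega\,w(h_1,\dots,h_n)<\omega$ for all $w\in W$. Equivalently, there are points $\omega_u$, $u\in T$, with $\omega_w<\omega_1$ for $w\in W$, and elements $h_i$ with $\omega_uh_i=\omega_v$ for $(u,v)\in E_i$. Write $\omega_u=[t_u]$ and apply Lemma~\ref{l:interp} for each $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:axioms}]
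To the finitely many universal axioms for groups with a right-invariant total pre-order, add $\varphi_W$ for each inequality in a basis of $\V$. By Proposition~\ref{p:translate} this axiomatises the $\V$-cones, and does so finitely if the basis is finite.

If the class is finitely axiomatisable, then by the compactness theorem finitely many of these $\varphi_W$ suffice. The corresponding inequalities define a variety $\V'\supseteq\V$ with the same cones. Let $H\in\V'$ and $\p\in\Spec H$. The image of $H$ in $\Aut(H/\p)$ is isomorphic to $H_C$ for the cone $C=\{h\mid\p\leq\p h\}$ of the group $H$. So $C$ is a $\V'$-cone, hence a $\V$-cone, and the image lies in $\V$. As $H$ is a subdirect product of these images, $H\in\V$. Thus $\V=\V'$.
\end{proof}

We give the power set $2^G$ the product topology.

\begin{corollary}\label{c:closed}
For any group $G$ and any variety $\V$, the set of $\V$-cones of $G$ is closed in $2^G$.
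\end{corollary}

\begin{proof}
Each instance of a universal axiom depends on the membership in $C$ of finitely many elements.
\end{proof}

A cone is \emph{Conradian} if for all $a,b\succ\e$ there is $n\geq1$ with $a\prec a^nb$; see~\cite{Conrad59} for orders and~\cite{Chercoles} for pre-orders. The link with $\NV$ is familiar for orders, and the configuration in the next proof is essentially a crossing in the sense of Navas and Rivas~\cite{NR}.

\begin{proposition}\label{p:conrad}
For any cone $C$, the following are equivalent.
\begin{enumerate}
\item $C$ is an $\NV$-cone.
\item $a\prec a^4b$ whenever $\e\prec a$ and $\e\preceq b$.
\item $C$ is Conradian.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) $\Rightarrow$ (2), let $x\coloneqq R_C(a^2)\vee\e$ and $y\coloneqq R_C(b^{-1})\vee\e$. Then $y$ fixes $[\e]$, so $[a^2b^{-1}]\leq[\e]xy\leq[\e]y^2x^2=[a^4]$. Hence $a\prec a^2\preceq a^4b$. The implication (2) $\Rightarrow$ (3) is trivial.

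For (3) $\Rightarrow$ (1), suppose $H_C\notin\NV$. By Proposition~\ref{p:classical}, $H_C$ generates $\All$. The inequality
\[
\e\leq x^{-1}\vee z^{-1}\vee zxy^{-1}\vee zyz^{-1}
\]
fails in $\Aut\R$ at $0$, for $x\colon r\mapsto1+r/5$, $y\colon r\mapsto3+r/5$, and $z\colon r\mapsto r+5$. So it fails in $H_C$, and by transitivity we may assume it fails at $\alpha\coloneqq[\e]$. With $\beta\coloneqq\alpha z$ this gives $\alpha<\alpha x<\beta x<\alpha y<\beta y<\beta$. Lemma~\ref{l:interp}, applied to $x$ and to $y$, yields $b,a\in G$ with
\[
\alpha<\alpha b<\beta b<\alpha a<\beta a<\beta.
\]
Then $a,b\succ\e$, while $\alpha a^nb<\beta b<\alpha a$ for all $n\geq 1$. So $C$ is not Conradian.
\end{proof}

\section{Lexicographic products}\label{s:lex}

For cones $C$ of $A$ and $D$ of $B$, define the cone $C\lex D$ of $A\times B$ by
\[
C\lex D\coloneqq\{\,(a,b)\mid \e\prec_Ca,\text{ or }a\equiv_C\e\text{ and }b\in D\,\}.
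\]
This operation is associative, and $\Omega_{C\lex D}=\Omega_C\times\Omega_D$. We regard $H_C$ and $H_D$ as $\ell$-subgroups of $H_{C\lex D}$, each acting on its own coordinate.

\begin{lemma}\label{l:Nlex}
If $C$ and $D$ are $\NV$-cones, then so is $C\lex D$.
\end{lemma}

\begin{proof}
We use Proposition~\ref{p:conrad}. Let $g=(a,a')$ and $h=(b,b')$ be strictly positive. If $a\succ\e$, then $a\prec a^4b$. If $a\equiv\e\prec b$, then $a\prec b\equiv a^4b$. If $a\equiv b\equiv\e$, then $a\equiv a^4b$ and $a'\prec (a')^4b'$. In each case $g\prec g^4h$.
\end{proof}

Our aim is a converse: long products of non-normal cones generate all of $\NV$.

\begin{definition}[Periods]
Let $\alpha\in\Omega_C$ and $x\in H_C$ satisfy $\alpha<\alpha x$. The integers $k$ such that $x^k$ normalises the stabiliser of $\alpha$ in $H_C$ form a subgroup $p\Z$, with $p\in\N$. We call $p$ the \emph{period} of $(\alpha,x)$, and \emph{a period of $C$}. The cone $C$ is \emph{$m$-wide} if it has a period $p$ with $p=0$ or $p\geq m$.
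\end{definition}

Thus $\alpha x^k$ and $\alpha x^l$ have the same stabiliser if, and only if, $k-l\in p\Z$.

\begin{lemma}\label{l:nonnormal}
A cone that is not normal is $2$-wide.
\end{lemma}

\begin{proof}
If every period of $C$ is $1$, then by transitivity all point stabilisers in $H_C$ coincide, and so are trivial. For $a\in C$ the element $R_C(a)\wedge\e$ fixes $[\e]$, whence $R_C(a)\geq\e$. This says that $tat^{-1}\in C$ for all $t$.
\end{proof}

\begin{lemma}\label{l:fibres}
Let $C,D$ be cones, and let $(\alpha,x)$ have period $p$, where $\alpha\in\Omega_C$ and $x\in H_C$. Let $I\sst\Z$ be finite, $s\in\Z$, and $f_k\in H_D$ for $k\in I$, with $f_k=f_l$ whenever $k-l\in p\Z$. Then some $h\in H_{C\lex D}$ satisfies
\[
(\alpha x^k,\beta)h=(\alpha x^{k+s},\beta f_k)\qquad\text{for all }k\in I,\ \beta\in\Omega_D.
\]
\end{lemma}

\begin{proof}
For $U\sst\Omega_C$ and $f\in H_D$, let $f^U$ agree with $f$ on $U\times\Omega_D$ and with the identity elsewhere. Let $\mathscr{U}$ be the family of those $U$ with $f^U\in H_{C\lex D}$ for all $f\in H_D$. Since $f\mapsto f^U$ is a group homomorphism, it suffices to test $f\geq\e$. For such $f$,
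\[
f^{\Omega_C\setminus U}=f\,(f^U)^{-1},\qquad f^{U\cap U'}=f^U\wedge f^{U'},\qquad f^{\operatorname{supp}y}=f\wedge(y\vee y^{-1}),
\]
where $\operatorname{supp}y$ is the set of points moved by $y\in H_C$. So $\mathscr{U}$ contains all Boolean combinations of supports. Two points are separated by a support exactly when their stabilisers differ. Hence for $k\in I$ there is $U_k\in\mathscr{U}$ such that, for $l\in I$, we have $\alpha x^l\in U_k$ if, and only if, $k-l\in p\Z$. Take $h\coloneqq\big(\prod_kf_k^{U_k}\big)x^s$, with $k$ ranging over a set of representatives of $I$ modulo $p\Z$.
\end{proof}

Let $K\sst\Aut\Lambda$ and $H\sst\Aut\Omega$ be $\ell$-subgroups, and let $S\sst\Lambda$ be finite. We say that $H$ \emph{simulates $K$ on $S$} if there is an order embedding $\iota\colon S\to\Omega$ such that for each $f\in K$ some $h\in H$ satisfies $\iota(\lambda)h=\iota(\lambda f)$ whenever $\lambda,\lambda f\in S$. A failure of~\eqref{eq:ineq} in $K$ at a point $\lambda$ involves only the images of $\lambda$ under the initial segments of the words in $W$. Hence, if on each finite set $K$ is simulated by some member of $\V$, then $K\in\V$.

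\begin{corollary}\label{c:wreath}
If $C\lex D$ is a $\V$-cone and $p$ is a period of $C$, then $\Wr_pH_D\in\V$.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:fibres}, $H_{C\lex D}$ simulates $\Wr_pH_D$ on every finite set, through $\iota(k,\beta)\coloneqq(\alpha x^k,\beta)$.
\end{proof}

\begin{theorem}\label{t:tower}
Suppose that for every $r\geq1$ there are non-normal cones $C_1,\dots,C_r$ such that $C_1\lex\cdots\lex C_r$ is a $\V$-cone. Then $\NV\sst\V$.
\end{theorem}

\begin{proof}
We first show that products make periods grow.

\begin{claim}\label{cl:wide}
If $C$ is $2$-wide and $D$ is $m$-wide, then $C\lex D$ is $2m$-wide.
\end{claim}
\begin{proof}
Let $(\alpha,x)$ and $(\beta,y)$ witness the hypotheses, and let $p\neq 1$ be the period of $(\alpha,x)$. If two points have the same stabiliser in $H_{C\lex D}$, then their first coordinates have the same stabiliser in $H_C$, and their second coordinates have the same stabiliser in $H_D$. So if $p=0$, then $((\alpha,\beta),x)$ has period $0$. If $p\geq2$, apply Lemma~\ref{l:fibres} with $I=\{0,\dots,2m\}$, $s=1$, $f_k=y$ for $k\in p\Z$, and $f_k=\e$ otherwise. The resulting $h$ satisfies
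\[
(\alpha,\beta)h^k=(\alpha x^k,\beta y^{\lceil k/p\rceil})\qquad\text{for }0\leq k\leq2m.
\]
For $0<k<2m$, either $k\notin p\Z$, or $k/p$ is an integer strictly between $0$ and $m$. In both cases the stabiliser of $(\alpha,\beta)h^k$ differs from that of $(\alpha,\beta)$.
\end{proof}

\begin{claim}\label{cl:box}
If $D_1,\dots,D_n$ are $(2m+1)$-wide and $I\coloneqq\{-m,\dots,m\}$, then $H_{D_1\lex\cdots\lex D_n}$ simulates $\Wr^n\Z$ on $I^n$.
\end{claim}
\begin{proof}
The case $n=0$ is trivial. Put $D\coloneqq D_2\lex\cdots\lex D_n$, and assume $H_D$ simulates $\Wr^{n-1}\Z$ on $I^{n-1}$ through $\iota$. Let $(\alpha,x)$ witness that $D_1$ is $(2m+1)$-wide, and embed $I^n$ by $(k,\lambda)\mapsto(\alpha x^k,\iota(\lambda))$. Given an element~\eqref{eq:wreath} of $\Wr^n\Z$, replace each $f_k$, $k\in I$, by an element of $H_D$ that simulates it. Distinct elements of $I$ are incongruent modulo the period of $(\alpha,x)$, so Lemma~\ref{l:fibres} provides the required element of $H_{D_1\lex D}$.
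\end{proof}

Given $m$ and $n$, choose $r$ with $2^r\geq2m+1$. Take a $\V$-cone that is a product of $rn$ non-normal cones, and group the factors into $n$ consecutive blocks of length $r$. Each block is $(2m+1)$-wide by Lemma~\ref{l:nonnormal} and Claim~\ref{cl:wide}. By Claim~\ref{cl:box}, a member of $\V$ simulates $\Wr^n\Z$ on $\{-m,\dots,m\}^n$. As $m$ is arbitrary, $\Wr^n\Z\in\V$. Now apply Proposition~\ref{p:classical}.
\end{proof}

\section{Compactness}\label{s:compact}

We write $\Min\Pord{G}{\V}$ for the subspace of inclusion-minimal elements of $\Pord{G}{\V}$. By Proposition~\ref{p:CM} it is homeomorphic to $\Min\Free{G}{\V}$, and every member of $\Pord{G}{\V}$ contains a minimal one.

\begin{lemma}\label{l:limits}
If $\Min\Pord{G}{\V}$ is compact, then it is closed in $2^G$.
\end{lemma}

\begin{proof}
By Corollary~\ref{c:closed}, the set $X\coloneqq\Pord{G}{\V}\cup\{G\}$ and all the sets $\Pa(a)$ are closed in $2^G$. Let $E\in X$ lie in the closure of $\Min\Pord{G}{\V}$ in $2^G$, and suppose $D\subsetneq E$ for some $D\in X$. Choose $g$ with $D\in\Pa(g)$ and $E\notin\Pa(g)$.

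Each minimal $M\notin\Pa(g)$ has a neighbourhood $U_M=\Pa(a_1)\cap\dots\cap\Pa(a_n)$ disjoint from $\Pa(g)$. Otherwise, by compactness of $2^G$, some cone would lie in $\Pa(g)$ and in every $\Pa(a)$ containing $M$, and would thus be properly contained in $M$. By hypothesis, $\Pa(g)$ and finitely many $U_M$ cover $\Min\Pord{G}{\V}$. Their union is closed in $2^G$, so $E$ lies in some $U_M$. But then $D\in U_M\cap\Pa(g)$, a contradiction. So $E$ is minimal in $X$. It is proper, because $\Pord{G}{\V}\neq\emptyset$.
\end{proof}

In the next two lemmas \emph{we assume that $\Min\Pord{\Gamma}{\V}$ is compact}. Note that $\Gamma$ is isomorphic to $\Gamma\times\Gamma$, and to the restricted direct product of countably many copies of itself. For a group $A\cong\Gamma$ and $C\in\Min\Pord{A}{\V}$, set
\[
X_C\coloneqq\{\,E\mid E\text{ is a cone of }\Gamma\text{ and }C\lex E\text{ is a $\V$-cone}\,\}.
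\]
This set contains $\Gamma$ by Lemma~\ref{l:pullback}, and is closed in $2^\Gamma$ by Corollary~\ref{c:closed}. It is therefore closed under intersections of chains, so each of its members contains a minimal member.

\begin{lemma}\label{l:relative}
If $E$ is minimal in $X_C$, then $E\in\Min\Pord{\Gamma}{\V}$ and $C\lex E\in\Min\Pord{A\times\Gamma}{\V}$. Moreover, $C\lex\N$ is a $\V$-cone of $A\times\Z$.
\end{lemma}

\begin{proof}
We begin with a consequence of the minimality of $C$.

\begin{claim}\label{cl:split}
For any group $B$, a $\V$-cone $M$ of $A\times B$ with $M\sst C\times B$ equals $C\lex(M\cap B)$.
\end{claim}
\begin{proof}
The $\V$-cone $M\cap A$ is contained in $C$, so it equals $C$. If $a\prec_C\e$, then $(a,b)\notin M$. If $a\succ_C\e$, then $(a,b)^{-1}\notin M$, so $(a,b)\in M$. If $a\equiv_C\e$, then $M$ contains $(a,\e)$ and its inverse, so $(a,b)\in M$ if, and only if, $(\e,b)\in M$.
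\end{proof}

By the claim, a $\V$-cone contained in $C\lex E$ has the form $C\lex E'$ with $E'\in X_C$ and $E'\sst E$. So $C\lex E$ is minimal.

Next, write $\Gamma$ as the restricted direct product of copies $A_0,A_1,\dots$ of $A$, and let $g_n\in A$ be the $n$th coordinate of $g\in\Gamma$. By Lemma~\ref{l:pullback},
\[
C_n\coloneqq\{\,g\in\Gamma\mid(g_n,g)\in C\lex E\,\}
\]
is a $\V$-cone, and it is proper because $C$ is. Choose $M_n\in\Min\Pord{\Gamma}{\V}$ contained in $C_n$. Since $\Gamma$ is countable, a subsequence of $(M_n)$ converges in $2^\Gamma$. Its limit $M$ lies in $\Min\Pord{\Gamma}{\V}$ by Lemma~\ref{l:limits}. Each $g$ has $g_n=\e$ for large $n$, so $M\sst E$.

Let $B_m\coloneqq A_0\times\dots\times A_m$. For $n>m$, Claim~\ref{cl:split} applies to the restriction of $M_n$ to $A_n\times B_m$, and shows that $C\lex(M_n\cap B_m)$ is a $\V$-cone. By Corollary~\ref{c:closed}, so is $C\lex(M\cap B_m)$. This holds for all $m$, and universal sentences pass to unions of chains. Hence $M\in X_C$ by Theorem~\ref{t:axioms}, and therefore $E=M\in\Min\Pord{\Gamma}{\V}$.

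In particular there is $g\succ_E\e$. The preimage of $C\lex E$ under $(a,k)\mapsto(a,g^k)$ is $C\lex\N$, which is thus a $\V$-cone.
\end{proof}

\begin{lemma}\label{l:step}
If $C$ is not normal, then some minimal member of $X_C$ is not normal.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:nonnormal}, $C$ has a period $p\neq1$. Set $q\coloneqq p$ if $p\geq2$, and $q\coloneqq2$ if $p=0$. The group $K_q$ acts on $\Z\times\Z$ by
\[
(k,l)u\coloneqq(k+1,l),\qquad(k,l)v\coloneqq\begin{cases}(k,l+1)&\text{if }k\in q\Z,\\(k,l)&\text{otherwise.}\end{cases}
\]
Let $\Gamma$ act through its projection onto one factor $K_q$, and write the action as $(k,l)g=(k+\sigma(g),l+\chi(k,g))$. Then $\sigma\colon\Gamma\to\Z$ is a homomorphism, and $\chi(k+q,g)=\chi(k,g)$.

Since $C\lex\N$ is a $\V$-cone, $\sigma^{-1}[\N]\in X_C$. Choose $E\sst\sigma^{-1}[\N]$ minimal in $X_C$. By Lemma~\ref{l:relative}, $C\lex E$ is a minimal $\V$-cone of $A\times\Gamma\cong\Gamma$. The same lemma, with $C\lex E$ in place of $C$, shows that $C\lex E\lex\N$ is a $\V$-cone. By Corollary~\ref{c:wreath}, $\V$ contains $\Wr_pH_{E\lex\N}$, and hence its $\ell$-subgroup $\Wr_qH_{E\lex\N}$. The formula
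\[
(k,\beta,l)g\coloneqq(k+\sigma(g),\ \beta g,\ l+\chi(k,g)),\qquad(k,\beta,l)\in\Z\times\Omega_E\times\Z,
\]
defines a homomorphism from $\Gamma$ into the latter. Let $E'$ be the $\V$-cone that Lemma~\ref{l:pullback} attaches to the point $\omega\coloneqq(0,[\e],0)$.

Let $g\in E'$. If $\sigma(g)>0$, then $g^{-1}\notin E$. Otherwise $\sigma(g)=0$ and $[g]\geq[\e]$ in $\Omega_E$. In both cases $g\in E$. Since $E\in\Min\Pord{\Gamma}{\V}$ by Lemma~\ref{l:relative}, we get $E'=E$.

The commutator $c\coloneqq u^{-1}v^{-1}uv$ in the chosen factor has $\chi(0,c)=1$. So it moves $\omega$, and $c\not\equiv_E\e$. If $E$ were normal, $\Omega_E$ would be a totally ordered group, in which roots are unique. Then $(v^{-1}uv)^q=u^q$ would give $c\equiv_E\e$. Thus $E$ is not normal.
\end{proof}

\begin{theorem}\label{t:gamma}
If $\V$ is not representable and $\Min\Free{\Gamma}{\V}$ is compact, then $\V=\NV$ or $\V=\All$.
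\end{theorem}

\begin{proof}
The group $\Gamma$ maps onto the free group $K_0$ of rank two, so $\Free{\Gamma}{\V}$ maps onto every two-generated member of $\V$. Representability is a law in two variables, so $\Free{\Gamma}{\V}$ is not representable and has a non-normal minimal prime. By Proposition~\ref{p:CM}, there is a non-normal $C_1\in\Min\Pord{\Gamma}{\V}$.

Suppose $C_1,\dots,C_r$ are non-normal and $C\coloneqq C_1\lex\cdots\lex C_r$ lies in $\Min\Pord{\Gamma^r}{\V}$. Then $C$ is not normal, as it restricts to $C_1$. Lemmas~\ref{l:step} and~\ref{l:relative} give a non-normal $C_{r+1}$ with $C\lex C_{r+1}\in\Min\Pord{\Gamma^{r+1}}{\V}$. By induction the hypothesis of Theorem~\ref{t:tower} holds, so $\NV\sst\V$. Proposition~\ref{p:classical} completes the proof.
\end{proof}

\section{Minimal spectra}\label{s:min}

\begin{lemma}\label{l:orders}
For any partially ordered group $G$ and any variety $\V$, the space $\Rord{G}{\V}$ is a closed subspace of $2^G$, hence compact, and it is contained in $\Min\Pord{G}{\V}$.
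\end{lemma}

\begin{proof}
If $\ker\eta=G$, the space is empty. Otherwise it consists of the $\V$-cones that contain $G^+$ and contain exactly one of $g,g^{-1}$ for each $g\notin\ker\eta$. This is a closed condition, by Corollary~\ref{c:closed}, and no such cone properly contains a cone that contains $\ker\eta$. The two topologies agree, because for $g\notin\ker\eta$ the sets $\Pa(g)$ and $\Pa(g^{-1})$ are complementary in $\Rord{G}{\V}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:min}]
The equivalence of (1) and (2) follows from Lemma~\ref{l:orders} and Proposition~\ref{p:CM}.

For (3) $\Rightarrow$ (1) we use lexicographic refinement, as in~\cite[Theorem 6.3]{CM}. Let $C$ be minimal, and suppose $g\equiv_C\e$ with $\eta(g)\neq\e$. Some minimal prime omits $\eta(g)$, so there is a minimal $D\in\Pord{G}{\V}$ with $g\not\equiv_D\e$. We check that $C\lex D$ is a $\V$-cone. For $\All$ there is nothing to prove, and for $\NV$ this is Lemma~\ref{l:Nlex}. In the representable case $C$ and $D$ are normal, being minimal, so $H_{C\lex D}$ is the lexicographic product of the totally ordered groups $H_C,H_D\in\V$. Now $\{a\in G\mid(a,a)\in C\lex D\}$ belongs to $\Pord{G}{\V}$, is contained in $C$, and omits $g$ or $g^{-1}$. This contradicts minimality.

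For (1) $\Rightarrow$ (3), suppose first that $\V$ is not representable. By Lemma~\ref{l:orders}, $\Min\Pord{\Gamma}{\V}=\Rord{\Gamma}{\V}$ is compact, and Theorem~\ref{t:gamma} applies. Suppose next that $\V$ is representable, and let $A,B\in\V$ be totally ordered, with $A$ non-trivial. Give $G\coloneqq A\times B$ the coordinatewise order. Then $G\in\V$, so $\eta$ is injective. The cone $A^+\times B\in\Pord{G}{\V}$ contains a minimal cone $M$, which by (1) is a right order on $G$. It contains $\{\e\}\times B^+$, and it contains every $(a,b)$ with $a>\e$ because it omits the inverse. So $M\supseteq A^+\lex B^+$, and equality holds since both are orders. The lexicographic product of $A$ and $B$ is therefore $H_M\in\V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:compact}]
The implication (1) $\Rightarrow$ (2) is trivial, (2) $\Rightarrow$ (3) is Theorem~\ref{t:gamma}, and (3) $\Rightarrow$ (1) follows from Theorem~\ref{t:min} and Lemma~\ref{l:orders}.
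\end{proof}

The first of the following consequences settles the problem raised in~\cite[Remark 6.5]{CM}. The second, for $\V=\All$, describes the free $\ell$-group over a right-orderable group by functions on Sikora's space.

\begin{corollary}
If a non-trivial group $G$ has a Conradian right order, then $\Min\Free{G}{\NV}$ is homeomorphic to the space of all Conradian right orders on $G$.
\end{corollary}

\begin{proof}
For such an order $C$, the map $R_C$ embeds $G$ into $H_C\in\NV$, so $\eta$ is injective. Apply Theorem~\ref{t:min} and Proposition~\ref{p:conrad}.
\end{proof}

\begin{corollary}
Let $\V$ satisfy the conditions of Theorem~\ref{t:min}, and let $G$ be a non-trivial partially ordered group with $\eta$ injective. Restriction of sections identifies $\Free{G}{\V}$ with the set of locally constant functions $s\colon\Rord{G}{\V}\to G$ such that $s(C)\equiv_Ds(C')$ whenever $C,C'\sst D\in\Pord{G}{\V}$.
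\end{corollary}

\begin{proof}
For $C\in\Rord{G}{\V}$ we have $\Omega_C=G$. A piecewise constant section restricts to a function with finitely many fibres, all closed, so to a locally constant one. Closed sets are closed upwards, so the value of the section at $D$ is the class of its value at any order $C\sst D$. This gives the stated condition, and shows that restriction is injective.

Conversely, let $s$ be such a function. By compactness it takes finitely many values $a_i$, on sets $U_i$ closed in $2^G$. Let $Z_i$ consist of the $D\in\Pord{G}{\V}$ containing a member of $U_i$. These sets cover $\Pord{G}{\V}$. If $D\notin Z_i$, then by compactness there are $b_1,\dots,b_r\notin D$ such that each member of $U_i$ contains some $b_k$. So $\bigcap_k\Pa(b_k^{-1})$ is a neighbourhood of $D$ missing $Z_i$, and $Z_i$ is closed. By the condition on $s$, the assignment $D\mapsto[a_i]$ for $D\in Z_i$ is a well-defined piecewise constant section extending $s$. Apply Theorem~\ref{t:sections}.
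\end{proof}

\section{Representable varieties}\label{s:rep}

Call a representable variety \emph{lexicographic} if it satisfies the last alternative of Theorem~\ref{t:min}(3); for closure conditions of this kind, cf.~\cite{Smith}. For a finite nonempty set $W$ of group words, let $\psi_W$ be the universal sentence
\[
\text{if $w\geq\e$ for all $w\in W$, then $w=\e$ for all $w\in W$.}
\]

\begin{proposition}\label{p:syntax}
A representable variety $\V$ is lexicographic if, and only if, its totally ordered members are axiomatised, among totally ordered groups, by sentences of the form $\psi_W$.
\end{proposition}

\begin{proof}
If $\psi_W$ holds in $A$ and in $B$, then it holds in their lexicographic product: apply it first in $A$, then in $B$.

Conversely, let $\V$ be lexicographic, and let a totally ordered group $A$ satisfy every $\psi_W$ that holds in all totally ordered members of $\V$. Suppose an inequality $\e\leq\bigvee_{w\in W}w^{-1}$ holds in $\V$ and fails in $A$. Then some tuple in $A$ makes every $w\in W$ strictly positive. So for each nonempty $W'\sst W$, the sentence $\psi_{W'}$ fails in $A$, and hence in a totally ordered member of $\V$.

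Put $W_1\coloneqq W$. While $W_i\neq\emptyset$, choose a totally ordered $B_i\in\V$ and a tuple $\bar b_i$ in it violating $\psi_{W_i}$, and set $W_{i+1}\coloneqq\{w\in W_i\mid w(\bar b_i)=\e\}\subsetneq W_i$. Eventually $W_{r+1}=\emptyset$. The lexicographic product of $B_1,\dots,B_r$ lies in $\V$, and in it every $w\in W$ is strictly positive at $(\bar b_1,\dots,\bar b_r)$. This contradiction shows $A\in\V$.
\end{proof}

A totally ordered group in a join $\V_1\vee\V_2$ lies in $\V_1$ or in $\V_2$. Indeed, if it violated an inequality~\eqref{eq:ineq} of each, written in disjoint variables, it would violate their join, which holds in both. The first example below uses the expansion rates of conjugation, an idea of Feil~\cite{Feil}.

\begin{example}\label{ex:continuum}
\emph{Continuum many representable varieties are lexicographic, and continuum many are not.} Fix a real $\lambda>1$. Call a triple $(a,b,c)$ of positive integers admissible if $a<b$ and the interval $[a/c,b/c]$ contains no integer power of $\lambda$. Let $\V_\lambda$ consist of the representable $\ell$-groups satisfying
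\[
\e\leq y^{-1}\vee y^ax^{-1}y^{-c}x\vee x^{-1}y^cxy^{-b}
\]
for all admissible triples. In a totally ordered group these laws forbid $y^a<x^{-1}y^cx<y^b$ with $y>\e$. They also forbid $y^a\leq x^{-1}y^cx\leq y^b$ with $y>\e$, because $(na-1,nb+1,nc)$ is admissible for large $n$. The latter prohibitions have the form $\psi_W$, so $\V_\lambda$ is lexicographic.

For $\mu>1$, let $T_\mu\coloneqq\R\rtimes\Z$, where the generator of $\Z$ acts as multiplication by $\mu$, totally ordered with $\Z$ dominant. Then $T_\mu\in\V_\lambda$ if, and only if, $\mu$ is a power of $\lambda$. So the $\V_\lambda$ are pairwise distinct. The joins $\V_2\vee\V_\mu$, for $2<\mu<4$, are also pairwise distinct, and each omits the lexicographic product of its members $T_2$ and $T_\mu$.
\end{example}

By Theorems~\ref{t:min} and~\ref{t:compact}, a non-representable variety has compact minimal spectra for all $G$ exactly when its minimal pre-orders are always orders. This equivalence does not extend to representable varieties.

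\begin{example}\label{ex:join}
Let $\mathsf{U}_1$ and $\mathsf{U}_2$ consist of the representable $\ell$-groups that are, as groups, metabelian and nilpotent of class at most $4$, respectively. Both are lexicographic. Their join $\V$ is not: $T_2$ is metabelian and not nilpotent, while the free nilpotent group of class $4$ and rank $4$ is orderable and not metabelian.

Nevertheless $\Min\Pord{G}{\V}$ is compact for every partially ordered group $G$. Let $O_i\coloneqq\Rord{G}{\mathsf{U}_i}$, and let $N_i$ be the kernel of $G\to\Free{G}{\mathsf{U}_i}$. A minimal member of $\Pord{G}{\V}$ is normal, so it is a $\mathsf{U}_i$-cone for some $i$, and lies in $O_i$ by Theorem~\ref{t:min}. If some member of $O_1$ is not minimal in $\Pord{G}{\V}$, it properly contains a member of $O_2$, whence $N_2\subsetneq N_1$. Then $G/N_1$ satisfies the group law of $\mathsf{U}_2$. So every member of $O_1$ is a $\mathsf{U}_2$-cone outside $O_2$, and none is minimal. The same holds with the indices exchanged. Therefore $\Min\Pord{G}{\V}$ is $O_1$, $O_2$, or $O_1\cup O_2$, and each of these is compact by Lemma~\ref{l:orders}.
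\end{example}

We have not been able to answer the following.

\begin{problem}
For which representable varieties $\V$ is $\Min\Free{G}{\V}$ compact for every partially ordered group $G$? Must such a variety be a finite join of lexicographic ones?
\end{problem}

\end{document}
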